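\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\jt}{\langle t\rangle}

\title[Stability of stratified IPM flows by one energy estimate]
{Stability of stratified solutions to the IPM equation and of its relaxation
approximation by one energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bianchini, Crin-Barat and Paicu proved that the linear stable stratification is
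asymptotically stable for the Incompressible Porous Media equation (IPM) under
small perturbations in $\dot H^{1-\tau}(\R^2)\cap\dot H^s(\R^2)$, where
$0<\tau<1$ and $s\ge3+\tau$. In the same class they showed that the strongly
damped Boussinesq system is globally well-posed, uniformly in the damping, and
that it relaxes to IPM.

We give a short proof of all three statements. It rests on one energy estimate,
in a Sobolev norm carrying the Fourier weight $1+t\xi_1^2/(4|\xi|^2)$. The time
integrability of the Lipschitz norm of the vertical velocity, which was the main
difficulty, then follows from the Cauchy--Schwarz inequality. The proof works
for every $s>2$ and gives rates of decay and of relaxation.
\end{abstract}

\maketitle

\section{Introduction}

A fluid of density $\rho_{\rm tot}$ filtering through a two-dimensional porous
medium under gravity obeys
\[
\pa_t\rho_{\rm tot}+v\cdot\nabla\rho_{\rm tot}=0,\qquad
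v=-\nabla P-\rho_{\rm tot}\,e_2,\qquad \nabla\cdot v=0,\qquad x\in\R^2 .
\]
Write $\Lambda=(-\Delta)^{1/2}$, $\cR_j=\Lambda^{-1}\pa_j$ and
$\cR^\perp=(-\cR_2,\cR_1)$. The deviation $\rho$ of the density from the stable
profile $\rho_0-x_2$ solves
\begin{equation}\label{IPM}\tag{IPM}
\pa_t\rho+v\cdot\nabla\rho=\cR_1^2\rho,\qquad v=\cR^\perp\cR_1\rho .
\end{equation}
Near the same profile, and in the variables of \cite{BN}, the Boussinesq system
with velocity damping $1/\eps$ is
\begin{equation}\label{B}\tag{2D-B}
\pa_tb+u\cdot\nabla b=\cR_1\Omega,\qquad
\pa_t\Omega+\Lambda^{-1}(u\cdot\nabla\Lambda\Omega)+\frac{\Omega}{\eps}=\cR_1b,
\qquad u=\cR^\perp\Omega .
\end{equation}
In both models the linear damping of the density vanishes on the line $\xi_1=0$.
As a result, the usual Sobolev energy estimate closes only when
$\|\nabla v_2\|_{L^\infty}$ (respectively $\|\nabla u_2\|_{L^\infty}$) is known
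to be integrable in time.

Stability for \eqref{IPM} goes back to Elgindi \cite{E}, for data in
$H^{20}\cap W^{4,1}$, and global existence for \eqref{B} to Wan \cite{W}.
Bianchini, Crin-Barat and Paicu \cite{BCP} treated both models, and the limit
$\eps\to0$, in $\dot H^{1-\tau}\cap\dot H^s$ with $s\ge3+\tau$. They obtain the
missing integrability from a second family of estimates, in anisotropic Besov
spaces. For \eqref{IPM} in $H^s$, $s>3$, Jo and Kim \cite{JK} obtain it from
Duhamel's formula and $L^1$ bounds on the Fourier transform. The range $s>2$ was
reached for \eqref{IPM} on $\mathbb T\times\R$ by Bianchini, Jo, Park and Wang
\cite{BJPW}, and recently on $\R^2$ by Bianchini, Crin-Barat, Shou and Wang
\cite{BCSW} and by Li and Li \cite{LL}. It is optimal, as the equation is
ill-posed in $H^2$ \cite{BCM}. Bianchini and Conti \cite{BC} reached $s>2$ for
\eqref{B} on $\mathbb T\times\R$.

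Our purpose is to prove the three theorems of \cite{BCP} with one quadratic
energy. The argument uses no paraproducts, no fractional Leibniz rule, no
estimate on the linearized semigroup and no change of coordinates.

\subsection{One system for both models}
Let $\PP$ be the Leray projector, so that $\PP(fe_2)=-\cR^\perp\cR_1f$. The
operator $\cR^\perp$ maps scalars onto divergence-free fields and preserves the
modulus of the Fourier transform. Apply it to the second equation of \eqref{B},
in which $\Lambda\Omega=\pa_2u_1-\pa_1u_2$ is the vorticity, and rescale as in
\cite{BCP}:
\begin{equation}\label{scaling}
\wt b^\eps(t)=b(t/\eps),\qquad \wt\Omega^\eps(t)=\eps^{-1}\Omega(t/\eps),\qquad
(\rho,v)=(\wt b^\eps,\cR^\perp\wt\Omega^\eps).
\end{equation}
This turns \eqref{B} into the equivalent system
\begin{equation}\label{S}\tag{S$_\eps$}
\left\{\begin{aligned}
&\pa_t\rho+v\cdot\nabla\rho=v_2,\\
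&\eps^2\big(\pa_tv+\PP(v\cdot\nabla v)\big)+v=-\PP(\rho e_2),\qquad\nabla\cdot v=0 .
\end{aligned}\right.
\end{equation}
For $\eps=0$ this is \eqref{IPM}. We treat all $\eps\in[0,\frac12]$ at once.

\subsection{A time-dependent unknown}
We explain the idea for $\eps=0$. Put $\jt=1+t$,
$H=\dot H^{1-\tau}\cap\dot H^s$ and
\[
W=1-\tfrac t4\cR_1^2,\qquad \theta=W\rho=\rho-\tfrac t4v_2 .
\]
We estimate $\theta$ instead of $\rho$. It satisfies
\[
\pa_t\theta+v\cdot\nabla\theta-\cR_1^2\theta
=-\tfrac14\cR_1^2\rho-[W,v\cdot\nabla]\rho .
\]
The first term on the right uses up a quarter of the dissipation. The commutator
carries a factor $t$, but its symbol vanishes \emph{to second order} when the
interacting frequencies are parallel: once because $\nabla\cdot v=0$, and once
because the symbol of $W$ is constant along lines through the origin. This
double zero pays for the factor $t$. Finally, the Cauchy--Schwarz inequality
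gives $\|\wh{\nabla v_2}\|_{L^1}\lesssim\jt^{-3/4}\|\cR_1\theta\|_H$. The outcome
is
\[
\frac12\frac{d}{dt}\|\theta\|_H^2+\frac34\|\cR_1\theta\|_H^2\lesssim
\|\theta\|_H\|\cR_1\theta\|_H^2+\jt^{-3/4}\|\cR_1\theta\|_H\|\theta\|_H^2,
\]
and this closes for small data because $\jt^{-3/4}$ is square integrable.

\section{Main results}

Throughout, $0<\tau<1$ and $s>2$ are fixed; this includes the range
$s\ge3+\tau$ of \cite{BCP}. We set
\[
r=1-\tau,\qquad H=\dot H^r(\R^2)\cap\dot H^s(\R^2),\qquad
K=\dot H^r(\R^2)\cap\dot H^{s-1}(\R^2).
\]
The constants $\delta_0\in(0,1)$ and $C$, and those implicit in $\lesssim$,
depend only on $\tau$ and $s$. We write $L^p(X)=L^p(\R_+;X)$ and
$L^p_T(X)=L^p(0,T;X)$. A \emph{solution} is a real-valued distributional
solution that belongs to $L^\infty_T(H)$ for every $T$. By the equations and
Lemma \ref{lem:prod}, its time derivative lies in $L^\infty_T(K)$. It is
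therefore continuous in time with values in $\dot H^\sigma$ for $r\le\sigma<s$,
and it is a classical $C^1$ solution.

\begin{Thm}[Global existence for \eqref{B}]\label{thm:B}
Let $0<\eps\le\frac12$ and
$\delta:=\|(b_{\rm in},\Omega_{\rm in})\|_H\le\delta_0$. Then \eqref{B} has a
unique global solution with these data. With $z=\Omega-\eps\cR_1b$ and
$u_2=\cR_1\Omega$,
\begin{equation}\label{est:B}
\|(b,\Omega,z)\|_{L^\infty(H)}+\sqrt\eps\,\|\cR_1b\|_{L^2(H)}
+\frac{\|(\Omega,z)\|_{L^2(H)}}{\sqrt\eps}
+\|(u_2,\nabla u_2,\Lambda u_2)\|_{L^1(L^\infty)}\le C\delta .
\end{equation}
Moreover $\|(b,u)(t)\|_{W^{1,\infty}}\le C\delta(1+\eps t)^{-1/4}$.
\end{Thm}

The next statement involves the anisotropic Besov norms of \cite{BCP}. They are
recalled in Lemma \ref{lem:besov} and play no other role here.

\begin{Thm}[Relaxation limit]\label{thm:relax}
Let $(\wt b^\eps,\wt\Omega^\eps)$ be the solution of Theorem \ref{thm:B},
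rescaled by \eqref{scaling}. Let $\rho$ be the solution of \eqref{IPM} with datum
$b_{\rm in}$. Then $\|\rho\|_{L^\infty(H)}\le C\delta$ and, for every $T>0$,
\begin{equation}\label{est:relax}
\|\wt\Omega^\eps-\cR_1\wt b^\eps\|_{L^1(K)}\le C\eps\delta,\qquad
\|\wt b^\eps-\rho\|_{L^\infty_T(\dot H^{r})}\le Ce^{CT}\eps\delta .
\end{equation}
As $\eps\to0$, $\wt b^\eps\to\rho$ in $C([0,T];\dot H^\sigma)$ for
$r\le\sigma<s$, and in $C([0,T];H^\sigma_{\rm loc})$ for $0\le\sigma<s$. If
$s>3$, the first bound in \eqref{est:relax} also holds in
$L^1(B^{\frac32,\frac12}\cap B^{\frac12,\frac12})$.
\end{Thm}

\begin{Thm}[Asymptotic stability for \eqref{IPM}]\label{thm:IPM}
Let $\delta:=\|\rho_{\rm in}\|_H\le\delta_0$. Then \eqref{IPM} has a unique global
solution with this datum. With $v_2=\cR_1^2\rho$,
\[
\|\rho\|_{L^\infty(H)}+\|\cR_1\rho\|_{L^2(H)}
+\|(v_2,\nabla v_2,\Lambda v_2)\|_{L^1(L^\infty)}\le C\delta ,
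\]
and for all $t\ge0$,
\[
\jt^{1/4}\|\rho(t)\|_{W^{1,\infty}}+\jt^{3/4}\|v(t)\|_{W^{1,\infty}}
+\jt^{1/2}\|v(t)\|_H+\jt\|v_2(t)\|_H\le C\delta .
\]
\end{Thm}

\begin{Rmk}[Comparison with \cite{BCP}]
For $s\ge3+\tau$ these statements contain the three theorems of \cite{BCP}.
There, \eqref{est:B} and the estimate on Darcy's law are printed without the
constant $C$, but the estimates behind them are proved up to a constant, and we
read them that way. (For nonzero data, \eqref{est:B} cannot hold with $C=1$.) As
far as we know, Theorems \ref{thm:B} and \ref{thm:relax} are new for $2<s\le3$;
compare \cite[Remark 1.3]{BC}.
\end{Rmk}

\begin{Rmk}[Comparison with other proofs for \eqref{IPM}]
In Theorem \ref{thm:IPM} the contribution is the proof. Global existence for
$s>2$ is due to \cite{BCSW,LL}, and the decay rates are those of \cite{JK} for
data in $H^s$, $s>3$. The proofs in \cite{BCP,JK,BCSW} couple the energy estimate
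to a second nonlinear estimate in a different space, which in \cite{BCSW} is
carried out in isopycnal coordinates. Li and Li \cite{LL} also use a single
weighted energy. Their weight $(1-\pa_2\rho)^{-2s}$ depends on the solution, and
they expand it in a power series and bound multilinear integrals of every order.
Their argument avoids the $L^1(L^\infty)$ bound on $\nabla v_2$, which is part of
the theorem of \cite{BCP}. Our weight is an explicit multiplier, only trilinear
terms occur, and that bound comes with the energy. We do not recover the critical
Besov theorem of \cite{BCSW} or the convergence in the top norm proved in
\cite{LL}.
\end{Rmk}

\begin{Rmk}[On the origin of the ingredients]
Time weights in energy functionals are classical for dissipative equations, see
for instance \cite{H}. Decay estimates for energies with additional factors of
$\cR_1$ are used in \cite{BJPW,BC}. The angular integral in Lemma \ref{lem:emb}
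is the mechanism of the linear decay in \cite{E}. Step 1 of Lemma \ref{lem:key}
is a variant of the commutator estimates of \cite{BCP,JK,BJPW}. The cross term in
\eqref{def:E} is the usual one in hypocoercivity \cite{BZ}, and the unknown $Z$
of Section \ref{sec:relax} comes from \cite{BCP}. What we believe to be new is
the use of $W$ at the top level of regularity, which Step 2 of Lemma
\ref{lem:key} makes possible.
\end{Rmk}

\section{Time-dependent Sobolev spaces}

Define
\[
\mu(\xi)=\frac{|\xi_1|}{|\xi|},\qquad w(\xi)=1+\frac t4\mu(\xi)^2,\qquad
h(\xi)=\big(|\xi|^{2r}+|\xi|^{2s}\big)^{1/2},
\]
so that $w$ is the symbol of $W$, and
\[
\|f\|_H=\|h\wh f\|_{L^2},\qquad \|f\|_{H_t}=\|Wf\|_H,\qquad
\|f\|_A=\|(1+|\xi|)\wh f\|_{L^1}.
\]
The first two are Hilbert norms. The third dominates
$\|(f,\nabla f,\Lambda f)\|_{L^\infty}$.

\subsection{Embeddings}

\begin{Lem}\label{lem:emb}
For $t\ge0$,
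\[
\|\cR_1^kf\|_H\lesssim\jt^{-\frac k2}\|f\|_{H_t}\quad(k=0,1,2),\qquad
\|\cR_1^kf\|_A\lesssim\jt^{-\frac k2-\frac14}\|f\|_{H_t}\quad(k=0,1).
\]
In particular, taking $t=0$, $\|f\|_A\lesssim\|f\|_H$.
\end{Lem}

\begin{proof}
We have $4w\ge1+\jt\mu^2$, which gives the first bound. By Cauchy--Schwarz,
$\|\cR_1^kf\|_A\le\|(1+|\xi|)\mu^k/(hw)\|_{L^2}\|f\|_{H_t}$. In polar coordinates
the square of the first factor is at most
\[
16\int_0^\infty\frac{(1+\lambda)^2\lambda\,d\lambda}{\lambda^{2r}+\lambda^{2s}}
\int_0^{2\pi}\frac{\cos^{2k}\varphi\,d\varphi}{(1+\jt\cos^2\varphi)^2}
\lesssim\int_0^\infty\frac{y^{2k}\,dy}{(1+\jt y^2)^2}\lesssim\jt^{-k-\frac12}.
\]
The radial integral converges because $r<1$ and $s>2$.
\end{proof}

\subsection{The transport term}
In convolutions we always write $\xi=\zeta+\eta$, and we set
$a=|\zeta\wedge\eta|=|\xi\wedge\eta|$. For nonzero $p,q\in\R^2$,
\begin{equation}\label{wedge}
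|p_1q_2\pm p_2q_1|\le|p||q|\big(\mu(p)+\mu(q)\big).
\end{equation}
If $\nabla\cdot v=0$, then $\wh v(\zeta)$ is a multiple of $(-\zeta_2,\zeta_1)$,
so that
\begin{equation}\label{divfree}
\wh v(\zeta)\cdot\xi=\wh v(\zeta)\cdot\eta,\qquad
|\wh v(\zeta)\cdot\eta|=\frac{a}{|\zeta|}|\wh v(\zeta)|,\qquad
|\wh v_2|=\mu|\wh v| .
\end{equation}

\begin{Lem}\label{lem:key}
Let $v,f,g\in H$ be real-valued, with compactly supported Fourier transforms and
$\nabla\cdot v=0$. Then
$\cT(f,g):=(v\cdot\nabla f,g)_{H_t}+(v\cdot\nabla g,f)_{H_t}$ satisfies
\begin{equation}\label{key}
|\cT(f,g)|\lesssim\|v\|_{H_t}\Big(\|\cR_1f\|_{H_t}\|g\|_{H_t}
+\|f\|_{H_t}\|\cR_1g\|_{H_t}+\jt^{-\frac34}\|f\|_{H_t}\|g\|_{H_t}\Big).
\end{equation}
Moreover,
\begin{equation}\label{pressure}
\|(1-\PP)(v\cdot\nabla v)\|_{H_t}\lesssim\|v\|_{H_t}^2 .
\end{equation}
\end{Lem}

\begin{proof}
Put $F=Wf$, $G=Wg$ and $V=Wv$. Then
\[
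\cT(f,g)=I+([W,v\cdot\nabla]f,G)_H+([W,v\cdot\nabla]g,F)_H,\qquad
I=(v\cdot\nabla F,G)_H+(v\cdot\nabla G,F)_H .
\]

\emph{Step 1: the term $I$.} Since $v\cdot\nabla$ is skew-symmetric, Plancherel's
theorem and \eqref{divfree} give
\begin{equation}\label{sym}
|I|\lesssim\iint\big|h(\xi)^2-h(\eta)^2\big|\,\frac a{|\zeta|}\,
|\wh v(\zeta)||\wh F(\eta)||\wh G(\xi)|\,d\eta\,d\xi .
\end{equation}
Up to exchanging $F$ and $G$, it suffices to treat the region $|\eta|\le|\xi|$.
There $|\xi|^{2\sigma}-|\eta|^{2\sigma}\lesssim|\xi|^{2\sigma-1}|\zeta|$ for
$\sigma\in\{r,s\}$. Using $|\xi|\le2\max(|\zeta|,|\eta|)$ and \eqref{wedge}, we
find
\[
\big|h(\xi)^2-h(\eta)^2\big|\frac a{|\zeta|}\lesssim h(\xi)^2\frac a{|\xi|}\lesssim
\begin{cases}
h(\xi)h(\eta)\,|\zeta|\,\big(\mu(\zeta)+\mu(\eta)\big)&\text{if }|\zeta|\le|\eta|,\\[2pt]
h(\xi)h(\zeta)\,|\eta|\,\big(\mu(\xi)+\mu(\eta)\big)&\text{if }|\eta|\le|\zeta|.
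\end{cases}
\]
By Young's convolution inequality, this region contributes at most a constant
times
\[
\big(\|\cR_1v\|_A\|F\|_H+\|v\|_A\|\cR_1F\|_H\big)\|G\|_H
+\|v\|_H\big(\|F\|_A\|\cR_1G\|_H+\|\cR_1F\|_A\|G\|_H\big).
\]
Lemma \ref{lem:emb} bounds this by the right-hand side of \eqref{key}. In the
first term we use $\|\cR_1v\|_A\lesssim\jt^{-3/4}\|v\|_{H_t}$.

\emph{Step 2: the commutators.} Two applications of \eqref{wedge}, the second
combined with $\jt\mu^2\le4w$ and $w\ge1$, give
\begin{gather}
|\mu(\xi)^2-\mu(\eta)^2|=\frac{|\xi_1^2\eta_2^2-\xi_2^2\eta_1^2|}{|\xi|^2|\eta|^2}
\le\frac{a}{|\xi||\eta|}\big(\mu(\xi)+\mu(\eta)\big),\notag\\
\jt\,a^2\lesssim|\zeta|^2|\eta|^2\,w(\zeta)w(\eta).\label{null}
\end{gather}
Hence the symbol of $[W,v\cdot\nabla]$ obeys
\begin{equation}\label{symbol}
|w(\xi)-w(\eta)|\frac a{|\zeta|}
\le\big(\mu(\xi)+\mu(\eta)\big)\frac{t\,a^2}{|\xi||\zeta||\eta|}
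\lesssim\big(\mu(\xi)+\mu(\eta)\big)\frac{|\zeta||\eta|}{|\xi|}\,w(\zeta)w(\eta).
\end{equation}
We claim that, for all $V,F\in H$,
\begin{equation}\label{Q}
Q(V,F)(\xi):=\frac1{|\xi|}\int|\zeta||\wh V(\zeta)|\,|\eta||\wh F(\eta)|\,d\eta
\quad\text{satisfies}\quad\|h\,Q(V,F)\|_{L^2}\lesssim\|V\|_H\|F\|_H .
\end{equation}
On $\{|\xi|\le1\}$, the function $h(\xi)/|\xi|\lesssim|\xi|^{-\tau}$ is square
integrable, and the integral in \eqref{Q} is at most
$\|V\|_{\dot H^1}\|F\|_{\dot H^1}$. On $\{|\xi|\ge1\}$ we have
$h(\xi)/|\xi|\lesssim|\zeta|^{s-1}+|\eta|^{s-1}$, and Young's inequality gives
the bound $\|V\|_H\|F\|_A+\|V\|_A\|F\|_H$. This proves the claim.

By \eqref{divfree} and \eqref{symbol}, the Fourier transform of
$[W,v\cdot\nabla]f$ is bounded by a constant times $\mu\,Q(V,F)+Q(V,\cR_1F)$.
Thus
\[
|([W,v\cdot\nabla]f,G)_H|\lesssim
\|V\|_H\big(\|F\|_H\|\cR_1G\|_H+\|\cR_1F\|_H\|G\|_H\big).
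\]
The same holds with $f$ and $g$ exchanged, and \eqref{key} follows.

\emph{Step 3: the pressure.} By \eqref{divfree}, $w(\xi)\le\jt$ and \eqref{null},
the Fourier transform of $W(1-\PP)(v\cdot\nabla v)$ is bounded by a constant times
\[
\frac{w(\xi)}{|\xi|}\int|\wh v(\zeta)\cdot\eta|\,|\wh v(\eta)\cdot\xi|\,d\eta
\le\int\frac{\jt\,a^2}{|\xi||\zeta||\eta|}|\wh v(\zeta)||\wh v(\eta)|\,d\eta
\lesssim Q(V,V)(\xi).
\]
So \eqref{Q} gives \eqref{pressure}.
\end{proof}

\section{Proof of Theorems \ref{thm:B} and \ref{thm:IPM}}

Fix $\eps\in[0,\frac12]$. We solve \eqref{S} with data
$(\rho,\eps v)(0)=(\rho_{\rm in},u_{\rm in})$ of norm $\delta$ in $H$. For
$\eps>0$ these data are $(b_{\rm in},\cR^\perp\Omega_{\rm in})$, and for $\eps=0$
we take $u_{\rm in}=0$.

We use Friedrichs' approximation (see \cite{BCD}). Let $J_n$ be the Fourier
projection onto $\{|\xi|\le n\}$, and consider
\begin{equation}\label{Sn}
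\pa_t\rho+J_n(v\cdot\nabla\rho)=v_2,\qquad
\eps^2\big(\pa_tv+J_n\PP(v\cdot\nabla v)\big)+v=-\PP(\rho e_2),\qquad\nabla\cdot v=0,
\end{equation}
with data $J_n(\rho_{\rm in},u_{\rm in})$. By Lemma \ref{lem:prod}, this is an
ordinary differential equation in $J_nH$ with a continuous quadratic
nonlinearity. Its unknown is $(\rho,v)$ if $\eps>0$, and $\rho$ if $\eps=0$. It
has a $C^1$ solution, which persists as long as it stays bounded.

\subsection{I. The energy estimate}

\begin{Prop}\label{prop:energy}
If $\delta\le\delta_0$, the solution of \eqref{Sn} is global and, uniformly in
$n$ and $\eps$,
\begin{equation}\label{main}
\sup_{t\ge0}\|(\rho,\eps v)(t)\|_{H_t}^2+\int_0^\infty D(t)^2\,dt\lesssim\delta^2,
\qquad\text{where } D^2=\|\cR_1\rho\|_{H_t}^2+\|v\|_{H_t}^2 .
\end{equation}
\end{Prop}

\begin{proof}
In this proof, norms and scalar products are those of $H_t$. Let
\begin{equation}\label{def:E}
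E=\|\rho\|^2+\eps^2\|v\|^2+2\eps^2(\rho,v_2)=\int h^2w^2e\,d\xi,\qquad
e=|\wh\rho|^2+\eps^2|\wh v|^2
+2\eps^2\operatorname{Re}\big(\wh\rho\,\overline{\wh v_2}\big).
\end{equation}
Since $\eps\le\frac12$, $e$ lies between $\frac12$ and $\frac32$ times
$|\wh\rho|^2+\eps^2|\wh v|^2$. The projections $J_n$ and $\PP$ are orthogonal in
$H_t$, and the second component of $\PP(\rho e_2)$ is $-\cR_1^2\rho$. Substituting
$\pa_t\rho$ and $\eps^2\pa_tv$ from \eqref{Sn}, we get $\frac12E'=I_1+I_2+I_3$,
where
\begin{align*}
I_1&=-\|v\|^2+\eps^2\|v_2\|^2-(\rho,v_2)-\|\cR_1\rho\|^2,\\
I_2&=\int h^2w\,(\pa_tw)\,e\,d\xi,\\
I_3&=-\tfrac12\cT(\rho,\rho)-\tfrac{\eps^2}2\sum_{j=1,2}\cT(v_j,v_j)
-\eps^2\cT(\rho,v_2)+\eps^2\big((1-\PP)(v\cdot\nabla v),\rho e_2\big).
\end{align*}
By \eqref{divfree}, $|(\rho,v_2)|\le\|\cR_1\rho\|\|v\|\le\frac12D^2$. Also
$\pa_tw=\frac14\mu^2\le\frac14\mu^2w$. Therefore
\[
I_1\le-\tfrac12\|\cR_1\rho\|^2-\tfrac14\|v\|^2,\qquad
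I_2\le\tfrac38\big(\|\cR_1\rho\|^2+\eps^2\|v\|^2\big),\qquad
I_1+I_2\le-\tfrac18D^2 .
\]
By Lemma \ref{lem:key}, $|\cT(\rho,\rho)|\lesssim\sqrt E\,D^2+\jt^{-3/4}DE$, and
the other terms of $I_3$ are
$\lesssim\eps^2(\|v\|+\|\rho\|)\|v\|^2\lesssim\sqrt E\,D^2$. Hence, for some
$C_1=C_1(\tau,s)$,
\[
E'+\tfrac14D^2\le C_1\sqrt E\,\big(D^2+\jt^{-3/4}D\sqrt E\big).
\]
As long as $C_1\sqrt E\le\frac1{16}$, this gives
$E'+\frac18D^2\le\frac1{64}\jt^{-3/2}E$, and Gronwall's lemma yields
\[
E(t)+\tfrac18\int_0^tD^2\le e^{1/32}E(0)\lesssim\delta^2 .
\]
If $\delta_0$ is small, $C_1\sqrt E$ therefore never reaches $\frac1{16}$. The
solution is then global and satisfies \eqref{main}.
\end{proof}

\subsection{II. Comparison of two solutions}
The following standard estimate gives uniqueness, the limit $n\to\infty$ and the
limit $\eps\to0$.

\begin{Lem}\label{lem:stab}
For $i=1,2$, let $(\rho^i,v^i)$ have norm at most $M$ in $L^\infty_T(H)$. Suppose
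it solves \eqref{S} with $\phi^i$ and $\eps\psi^i$ added to the right-hand sides
of the two equations, where $\phi^i,\psi^i\in L^1_T(\dot H^r)$. Then
$N=\|(\rho^1-\rho^2,\eps(v^1-v^2))\|_{\dot H^r}$ satisfies
\[
\sup_{[0,T]}N\le e^{C(1+M)^2T}
\Big(N(0)+\|(\phi^1-\phi^2,\psi^1-\psi^2)\|_{L^1_T(\dot H^r)}\Big).
\]
\end{Lem}

\begin{proof}
Let $v,f\in H$ with $\nabla\cdot v=0$. We use \eqref{sym} with $|\xi|^r$ in place
of $h$ and $F=G=f$; the integrals converge absolutely by Lemma \ref{lem:prod}.
For $|\eta|\le|\xi|$ the kernel is
$\lesssim|\xi|^{2r-1}a\le|\xi|^r|\eta|^r|\zeta|$, because $r<1$. Hence
\begin{equation}\label{low}
|(v\cdot\nabla f,f)_{\dot H^r}|\lesssim\|v\|_A\|f\|_{\dot H^r}^2 .
\end{equation}
Let $d=\rho^1-\rho^2$ and $U=v^1-v^2$. The differences of the nonlinear terms are
$v^1\cdot\nabla d+U\cdot\nabla\rho^2$ and
$\eps^2\PP(v^1\cdot\nabla U+U\cdot\nabla v^2)$. Take the $\dot H^r$ scalar product
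of the two difference equations with $d$ and $U$, and add. The terms
$(U_2,d)_{\dot H^r}$ cancel, and \eqref{low} and \eqref{prod2} give
\[
\tfrac12(N^2)'+\|U\|_{\dot H^r}^2\le CM\big(N+\|U\|_{\dot H^r}\big)N
+\|(\phi^1-\phi^2,\psi^1-\psi^2)\|_{\dot H^r}N .
\]
Absorb $\|U\|_{\dot H^r}$ into the left-hand side and apply Gronwall's lemma.
\end{proof}

\subsection{Conclusion of the proof}
Uniqueness is the case $\phi^i=\psi^i=0$ of Lemma \ref{lem:stab}.

For existence, keep $\eps$ fixed. The solutions $(\rho^n,v^n)$ of \eqref{Sn} are
bounded in $L^\infty(H)$ by \eqref{main}. They solve \eqref{S} with the errors
\[
\phi^n=(1-J_n)(v^n\cdot\nabla\rho^n),\qquad
\psi^n=\eps(1-J_n)\PP(v^n\cdot\nabla v^n).
\]
These tend to $0$ in $L^\infty(\dot H^r)$, by \eqref{prod1} and
$\|(1-J_n)f\|_{\dot H^r}\le n^{r+1-s}\|f\|_K$. By Lemma \ref{lem:stab} and
interpolation, $(\rho^n,v^n)$ converges in $C([0,T];\dot H^\sigma)$ for all $T$
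and all $\sigma\in[r,s)$. (When $\eps=0$, recall that $v^n=-\PP(\rho^ne_2)$.)
Since we may take $\sigma>2$, the nonlinear terms converge too. The limit solves
\eqref{S}, and it satisfies \eqref{main} by Fatou's lemma.

It remains to read off the estimates. Since $|\wh v_2|=\mu|\wh v|$, Lemma
\ref{lem:emb}, Cauchy--Schwarz and \eqref{main} give
\begin{equation}\label{lip}
\int_0^\infty\|v_2\|_A\,dt\lesssim\int_0^\infty\jt^{-3/4}D\,dt\lesssim\delta .
\end{equation}
If $\eps=0$, then $|\wh v|=\mu|\wh\rho|$ and $|\wh v_2|=\mu^2|\wh\rho|$. So
Theorem \ref{thm:IPM} follows from \eqref{main}, \eqref{lip} and Lemma
\ref{lem:emb}. If $\eps>0$, then $(b,u)(t)=(\rho,\eps v)(\eps t)$, whence
\[
\sqrt\eps\,\|\cR_1b\|_{L^2(H)}=\|\cR_1\rho\|_{L^2(H)},\qquad
\frac{\|\Omega\|_{L^2(H)}}{\sqrt\eps}=\|v\|_{L^2(H)},\qquad
\|u_2\|_{L^1(A)}=\|v_2\|_{L^1(A)} .
\]
The same three facts, and the triangle inequality for $z$, give Theorem
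\ref{thm:B}.\qed

\section{Proof of the relaxation limit}\label{sec:relax}

Write $\rho^\eps=\wt b^\eps$ and $v=\cR^\perp\wt\Omega^\eps$. The defect in Darcy's
law is
\[
Z=v+\PP(\rho^\eps e_2)=\cR^\perp\big(\wt\Omega^\eps-\cR_1\wt b^\eps\big).
\]
By \eqref{S}, it satisfies
\[
\eps^2\pa_tZ+Z=\eps^2\Phi,\qquad
\Phi=\PP\big(v_2e_2-v\cdot\nabla v-(v_1\pa_1\rho^\eps+v_2\pa_2\rho^\eps)e_2\big).
\]
Using \eqref{divfree} and \eqref{prod1}, and then Lemma \ref{lem:emb} and
\eqref{main}, we obtain
\begin{align*}
\|\Phi\|_K&\lesssim\|\cR_1^2v\|_H+\|v\|_H^2+\|v\|_H\|\cR_1\rho^\eps\|_H
+\|\cR_1v\|_H\|\rho^\eps\|_A+\|\cR_1v\|_A\|\rho^\eps\|_H\\
&\lesssim\jt^{-1}D+D^2+\delta\jt^{-3/4}D .
\end{align*}
Thus $\|\Phi\|_{L^1(K)}\lesssim\delta$. Since $\eps\|Z(0)\|_K\lesssim\delta$,
integrating the equation for $Z$ gives
\[
\|Z\|_{L^1(K)}\le\eps^2\|Z(0)\|_K+\eps^2\|\Phi\|_{L^1(K)}\lesssim\eps\delta .
\]
This is the first bound in \eqref{est:relax}. Its Besov version follows from
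Lemma \ref{lem:besov}.

Next, the pair $(\rho^\eps,v-Z)=(\rho^\eps,-\PP(\rho^\eps e_2))$ has norm
$\lesssim\delta$ in $L^\infty(H)$. It solves (S$_0$) with datum $b_{\rm in}$ and
error $\phi=Z_2-Z\cdot\nabla\rho^\eps$. By \eqref{prod2},
$\|\phi\|_{L^1(\dot H^r)}\lesssim\eps\delta$. The solution $\rho$ of Theorem
\ref{thm:IPM} has the same datum, and $\|\rho\|_{L^\infty(H)}\lesssim\delta$.
Lemma \ref{lem:stab} for (S$_0$) now gives the second bound in \eqref{est:relax}.

Interpolating with the uniform bound in $\dot H^s$, we get convergence in
$C([0,T];\dot H^\sigma)$ for $r\le\sigma<s$. Finally,
$\dot H^r\cap\dot H^\sigma$ embeds in $H^\sigma_{\rm loc}$, because
$\|\wh f\|_{L^1(|\xi|\le1)}\lesssim\|f\|_{\dot H^r}$. This gives the local
convergence at every order below $s$ and proves Theorem \ref{thm:relax}.\qed

\appendix
\section{Toolbox}

\begin{Lem}[Products]\label{lem:prod}
For $j=1,2$,
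\begin{align}
\|f\,\pa_jg\|_K&\lesssim\|f\|_H\|\cR_jg\|_A+\|f\|_A\|\cR_jg\|_H
\lesssim\|f\|_H\|\cR_jg\|_H,\label{prod1}\\
\|f\,\pa_jg\|_{\dot H^r}&\lesssim\|f\|_{\dot H^r}\|g\|_H.\label{prod2}
\end{align}
Both bounds remain true if $\wh{f\pa_jg}$ is replaced by $|\wh f|*|\wh{\pa_jg}|$.
\end{Lem}

\begin{proof}
For $\sigma\in\{r,s-1\}$ we have
$|\xi|^\sigma\lesssim|\zeta|^\sigma+|\eta|^\sigma$, and both $\sigma$ and
$\sigma+1$ lie in $[r,s]$. Young's inequality then gives \eqref{prod1}.

For \eqref{prod2}, the term $|\zeta|^r$ contributes $\|f\|_{\dot H^r}\|g\|_A$. The
term $|\eta|^r$ contributes $\|f_*g_*\|_{L^2}$, where $\wh{f_*}=|\wh f|$ and
$\wh{g_*}=|\xi|^{1+r}|\wh g|$. We use H\"older's inequality and the Sobolev
embedding $\dot H^\sigma(\R^2)\subset L^{2/(1-\sigma)}(\R^2)$, valid for
$0<\sigma<1$ \cite[Chapter 1]{BCD}:
\[
\|f_*g_*\|_{L^2}\le\|f_*\|_{L^{2/(1-r)}}\|g_*\|_{L^{2/r}}
\lesssim\|f\|_{\dot H^r}\|g\|_{\dot H^2}.\qedhere
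\]
\end{proof}

\begin{Lem}[Anisotropic Besov norms]\label{lem:besov}
Let $\dot\Delta_j$ and $\dot\Delta_q^h$ be the dyadic localizations to
$|\xi|\sim2^j$ and $|\xi_1|\sim2^q$, and set
\[
\|f\|_{B^{\alpha,\frac12}}=\sum_{j,q\in\mathbb Z}2^{j\alpha}2^{q/2}
\|\dot\Delta_j\dot\Delta_q^hf\|_{L^2}.
\]
If $s>3$ and $\alpha\in\{\frac12,\frac32\}$, then
$\|f\|_{B^{\alpha,\frac12}}\lesssim\|f\|_K$.
\end{Lem}

\begin{proof}
Only the terms with $q\le j+C$ are nonzero. So the sum is
$\lesssim\sum_j2^{j(\alpha+\frac12)}\|\dot\Delta_jf\|_{L^2}$, which is
$\lesssim\|f\|_K$ because $r<\alpha+\frac12<s-1$.
\end{proof}

\end{document}
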